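# Ground state phase diagram of the lightly doped SU(N) Hubbard model in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state energy and color correlations of the strongly repulsive SU($N$) Hubbard model on the infinite-dimensional hypercubic lattice, asymptotically close to every Mott plateau. We prove matching upper and lower bounds, with no assumption on the unit cell, collinearity or form of the ground state. Adding a density $\delta$ of particles to the insulator with $m$ fermions per site gives (1) for $2m<N$, a two-sublattice antiferromagnet with $N-2m$ itinerant colors, even at $U=\infty$, (2) for $N/2\le m<N-1$, a color-selective metal with reduced antiferromagnetic correlations, and (3) for $m=N-1$, a ferromagnet. The last two are preceded by phase separation up to $\delta_c\simeq(t^*/U)\sqrt{2\ln(U/t^*)}$. For SU(3) this establishes the strong-coupling sequence of phases suggested by the Gutzwiller approximation.

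## I. Introduction

Alkaline-earth atoms in optical lattices realize Hubbard models with $N$ equivalent components (colors), and their Mott insulators and magnetic correlations are now accessible to experiment [1]. For $N>2$, particles and holes can act very differently on such an insulator.

Rapp and Rosch [2] obtained an SU(3) phase diagram by numerically minimizing the energy of collinear two-sublattice Gutzwiller states on the Bethe lattice with infinite coordination number. At strong coupling they found phase separation and a ferromagnet (FM1) below one particle per site. Above it they found an antiferromagnet with a metallic third color (AFMM). Tóth *et al.* [3] and Sotnikov and Hofstetter [4] found that the undoped insulator prefers three sublattices, a structure outside this ansatz. More recently, Fujii, Yamamoto, and Koga [5] applied dynamical mean-field theory to homogeneous states on the hypercubic lattice. For $T=0$ and $U\to\infty$ they proposed $2(N-1)$ ferromagnets with one metallic color each, and left the competition with larger unit cells open.

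Exact results include Nagaoka's one-hole theorem and its SU($N$) version [6], and single-spin-flip calculations in infinite dimensions [7]. To our knowledge, there has been no controlled determination of the ground state at finite doping between two SU($N$) plateaus in more than one dimension. We give one for small doping in infinite dimensions.

We consider
$$
H=-\sum_{ij,\alpha}A_{ij}c^\dagger_{i\alpha}c_{j\alpha}+\frac U2\sum_i(n_i-m)(n_i-m-1),\qquad 1\le m\le N-1, \tag{1}
$$
on a $d$-dimensional torus of even side $L$. Here $A_{ij}=t^*/\sqrt z$ for nearest neighbors, with $z=2d$ [8]. The interaction differs from the usual one by a function of the total particle number. We set $t^*=1$ and $J=1/U$. The value $U=\infty$ is allowed and means $n_i\in\{m,m+1\}$. Particle-hole symmetry maps density $m-\delta$ to $N-m+\delta$, so it suffices to add particles.

We take $L\to\infty$ first and then $d\to\infty$; all estimates hold for every limit point. The density of states of $A$ becomes $D(\epsilon)=e^{-\epsilon^2/2}/\sqrt{2\pi}$. Let $-p(\lambda)$ be the lowest energy per site of $K=H+\lambda\sum_i(n_i-m)$. Small doping corresponds to the final limit
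$$
\lambda\to\infty,\qquad J=O(p_0),\qquad \delta_0=D(\lambda)/\lambda,\qquad p_0=\delta_0/\lambda . \tag{2}
$$
Asymptotically, $\delta_0$ and $p_0$ are the density and pressure of one free band. In Secs. II–IV we prove
$$
p(\lambda)=\max_{0\le k\le N-m}\left[Jv_k+k\,e^{v_k}p_0\right]+o(p_0),\qquad v_k=\min(m,N-m-k). \tag{3}
$$
The integer $k$ counts itinerant colors. The resulting phase diagram is stated in Sec. V.

Energies, one-body traces $\tau$, and scalar products of site-indexed families of vectors are taken per site. A bar denotes the average over nearest neighbors. Constants $C,c>0$ do not depend on $L$, $d$ or $\lambda$.

The Pauli principle enters as follows. If $B_i$ are bounded odd on-site operators, anticommutation gives $\|\sum_iu_iB_i\|^2\le C\sum_i|u_i|^2$. The vectors $\psi_i=B_i\Omega$ therefore have a bounded Gram matrix in any state $\Omega$. For any family with bounded Gram matrix, splitting the spectrum at $|A|=2\lambda$ gives
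$$
\|A\psi\|\le2\lambda\|\psi\|+C\delta_0^{3/2}. \tag{4}
$$

## II. Dressed Fermi sea ansatz

Fix $k$, and write $v=v_k$ in this section. We start from a Néel state in which each site carries $m-v$ colors common to both sublattices and $v$ "own" colors specific to its sublattice. We choose $k$ unused colors as carriers and fill their modes with $A>\lambda-v/\lambda$.

The resulting state $\Phi$ has carrier density $\delta=ke^v\delta_0[1+o(1)]$ and kinetic energy $-\lambda\delta[1+o(1)]$. The hopping and $\lambda$ terms of $K$ add up to
$$
-ke^vp_0+v\delta/\lambda+o(p_0). \tag{5}
$$
Two given sites both hold a carrier with probability at most $\delta^2$.

Let $\theta_i=1/\lambda$ if site $i$ holds a carrier and $\theta_i=J$ otherwise. We define
$$
\Psi=e^S\Phi,\qquad S=\sum_i\theta_iR_i,\qquad R_i=\sum_{\alpha\ {\rm own}}\sum_jA_{ij}\left(c^\dagger_{j\alpha}c_{i\alpha}-{\rm H.c.}\right).
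$$
A local configuration is called allowed if at most one own color is missing and at most one additional color is present. Let $\Pi_i$ project on these configurations. A local quantum channel replaces each forbidden configuration by one with $m$ or $m+1$ particles and the same fermion parity. Its output is our trial state. Its hopping energy is that of $\Psi$ with $c_{i\alpha}$ replaced by $\Pi_ic_{i\alpha}\Pi_i$.

*On-site energy.* At fixed carrier positions the other colors are independent. Each own color is rotated by $e^s$, with $s=A\Theta-\Theta A$. Here $\Theta$ is diagonal, equal to $\theta_i$ on the sublattice of that color and zero elsewhere.

For a site vector $e_i$, we have $|se_i|^2=\theta_i^2$ on this sublattice and $|se_i|^2=\overline{\theta^2}_i$ on the other. These numbers bound the probabilities of a missing and of an additional particle. Forbidden sites thus have density $O(\delta_0/\lambda^4)$, and replacing them changes the $\lambda$ term by $o(p_0)$. Afterwards, a site costs $U$ only if it has a missing color and no carrier. The interaction energy is at most $vJ$, and the constraint at $U=\infty$ is satisfied.

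*Hopping of the own colors.* Let $\sigma=\pm1$ be the sublattice sign. The density matrix of one such color is $\Gamma=(1+e^{2s}\sigma)/2$. Hence
$$
\tau(A\Gamma)=\tfrac12\tau(A\sinh(2s)\sigma)=2\tau\Theta+O(\|As\|_2\|s^2\|_2),
$$
where $\|X\|_2^2=\tau X^\dagger X$. Since $(A^4)_{ii}\le3$, the error is at most $C(\tau\Theta^2\,\tau\Theta^4)^{1/2}$, with mean $O(\delta_0/\lambda^3)$.

The projectors multiply the contribution of a bond by the probability $q_{ij}$ that the other colors allow the hop. Let $i$ own the hopping color. Then $1-q_{ij}=O(\lambda^{-2})$ unless $j$ holds a carrier or $i$ holds two. Moreover $\sum_{j\ne i}|\Gamma_{ij}|^2=\Gamma_{ii}(1-\Gamma_{ii})\le\theta_i^2$. The loss at $i$ is therefore at most $2\theta_i[\sum_jA_{ij}^2(1-q_{ij})^2]^{1/2}$, again with mean $O(\delta_0/\lambda^3)$. Together the own colors contribute $-2v(\delta/\lambda+J)+o(p_0)$.

*Hopping of the carriers.* For a carrier color $\alpha$, compare
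$$
\psi_i=\Pi_ic_{i\alpha}\Pi_i\Psi,\qquad \psi_i'=e^S\,\Pi_i'\,e^{R_i/\lambda}c_{i\alpha}\Phi ,
$$
where $\Pi_i'$ imposes only the restriction on missing colors. Configurations with a second additional particle at $i$ have weight $O(\delta_0^2)$. In the others, $c_{i\alpha}e^S=e^{S+(1/\lambda-J)R_i}c_{i\alpha}$, with $\theta_i=J$ on the right.

Conjugation by $e^{tS}$, $0\le t\le1$, changes $R_i$ and $\Pi_i'$ in norm by at most $C(J+|sAe_i|)$. The quantity $|sAe_i|^2=\sum_l\theta_l^2(A^2)_{il}^2$ has expectation $O(\delta_0^2)$ in the unnormalized vector $c_{i\alpha}\Phi$. Duhamel's formula gives $\|\psi-\psi'\|=O(\delta_0)$.

Terms with holes on different sites are orthogonal, so for $i\ne j$
$$
\langle\psi_i'|\psi_j'\rangle=\cos^{2v}(1/\lambda)\,\langle\Phi|c^\dagger_{i\alpha}c_{j\alpha}|\Phi\rangle .
$$
Both families have bounded Gram matrices. By Eq. (4), their kinetic energies differ by $O(\lambda\delta_0^{3/2})$. The carriers thus lose $v\delta/\lambda+o(p_0)$.

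Adding the three contributions to Eq. (5) gives $\langle K\rangle\le-Jv-ke^vp_0+o(p_0)$. This is one half of Eq. (3).

## III. Lower bound on the energy

We now reduce the energy of an arbitrary ground state $\Omega$ to a local functional. Three lemmas are used, and their proofs are given in the Appendices.

### A. Conditioning

To define local color moments we measure a small fraction of the sites, an idea taken from Brandão and Harrow and from Montanari [9]. Fix a finite rank-one generalized measurement whose vectors have definite particle number and whose elements span the number-conserving on-site operators. Apply it to each site independently with probability $s\in[1/\ln d,2/\ln d]$.

On average this multiplies the hopping energy by $(1-s)^2$, preserves the on-site energy, and changes two-site correlations by $O(s)$. We may therefore replace $\Omega$ by the conditioned state. From now on, site averages include an average over the measured set and the outcomes.

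**Lemma 1.** *One can choose $s$ so that the following holds. Let $T$ be a random set of sites of bounded size and diameter, with a law invariant under translations and permutations of the axes. Measure $T$ in the conditioned state. The mean total variation distance between the law of the outcomes and the product of its marginals vanishes as $d\to\infty$.*

We describe magnetic order by the SU($N$)-invariant correlation
$$
C_r=\sum_{\alpha\beta}\langle c^\dagger_{i\alpha}c_{i\beta}c^\dagger_{j\beta}c_{j\alpha}\rangle ,
$$
averaged over pairs $i,j$ that differ by one step along each of $r$ distinct axes.

### B. Superexchange

Write $c=f+u+w$, where the three parts act on sites with $n=m+1$, $n>m+1$, and $n\le m$. Put $\varphi_{i\alpha}=f_{i\alpha}\Omega$. For any normalized linear combination $f$ of the $f_{i\alpha}$ we have $\{f,f^\dagger\}\le1$. Thus the Gram matrix of $\varphi$ is at most $1$.

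Let $\nu$ be the density of sites with $n\notin\{m,m+1\}$. The on-site part of $K$ is at least
$$
\frac{\lambda\|\varphi\|^2}{m+1}+(U-N\lambda)\nu .
$$
The kinetic energy is bounded and $\langle K\rangle\le0$, so $\|\varphi\|^2+\nu\to0$.

Fix a small $\varepsilon>0$. We call a term *negligible* if it is $O(e^{-c\lambda^2}(\|\varphi\|^2+\delta_0))$ as $d\to\infty$, with constants that may depend on $\varepsilon$.

At $U=\infty$ only the hopping $f^\dagger f$ is present. At finite $U$, we have $\|u\Omega\|^2+\|w^\dagger\Omega\|^2\le C\nu$. By Eq. (4), the terms $u^\dagger f+{\rm H.c.}$, $u^\dagger u$ and $w^\dagger w$ are bounded by $\varepsilon U\nu/2$ plus a negligible term.

It remains to treat $\sum_\alpha\xi^\dagger_{j\alpha}w_{j\alpha}+{\rm H.c.}$, with $\xi=A(f+u)$. Since $w_j$ leaves fewer than $m$ particles at $j$, this is at most
$$
2\sqrt{\nu B}\le(1-\varepsilon)U\nu+\frac{JB}{1-\varepsilon},\qquad B=\Big\|\sum_\alpha\xi^\dagger_\alpha w_\alpha\Omega\Big\|^2 .
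$$
In $B$, substitute $\xi_\alpha\xi_\beta^\dagger=\{\xi_\alpha,\xi_\beta^\dagger\}-\xi_\beta^\dagger\xi_\alpha$. The anticommutator is the neighbor average of $c_\alpha c_\beta^\dagger$, up to terms supported on $n\ne m$. Hence
$$
B=m-C_1+O(\nu+\|\varphi\|^2+\|\xi\Omega\|^2).
$$
Bounding $\|\xi\Omega\|$ by Eq. (4), we find, up to negligible terms,
$$
p\le Q+J(m-C_1)+C\varepsilon p_0,\qquad Q=\langle\varphi,A\varphi\rangle-\frac{\lambda\|\varphi\|^2}{m+1}. \tag{6}
$$

### C. Motion of the carriers

Let $M_i$ be the matrix of operators $M_i^{\alpha\beta}=f_{i\alpha}f^\dagger_{i\beta}$, acting on the site-$i$ component of a family. Since $\sum_\alpha f_\alpha^\dagger f_\alpha$ is $m+1$ times a projector,
$$
M^2=(m+1)M,\qquad M\varphi=(m+1)\varphi .
$$
We separate the mean and the fluctuation,
$$
M_i=1-\varrho_i+F_i,\qquad\langle F_i\rangle=0 .
$$
The color matrix obeys $0\le\varrho_i\le1$. For a site with exactly $m$ particles, $\varrho^{\alpha\beta}=\langle c_\beta^\dagger c_\alpha\rangle$.

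Define
$$
P=1[A>\varepsilon\lambda],\quad A'=A\,1[|A|\le\varepsilon\lambda],\quad \chi=P\varphi,\quad \zeta=\varphi-M\chi,\quad b=A'F\chi .
$$
Expanding $\|\zeta\|^2$ and using $A\le AP+A'$ gives
$$
Q\le\langle\chi,(A-\lambda-\lambda\varrho+\lambda F)\chi\rangle+\langle\varphi,A'\varphi\rangle-\frac{\lambda\|\zeta\|^2}{m+1}. \tag{7}
$$
We have $\varphi=\chi+F\chi+(\zeta-\varrho\chi)$, $A'\chi=0$, and $\varrho^2\le\varrho$. Therefore
$$
\langle\varphi,A'\varphi\rangle\le\langle F\chi,b\rangle+2\,{\rm Re}\langle b,\zeta-\varrho\chi\rangle+2\varepsilon\lambda\left(\|\zeta\|^2+\langle\chi,\varrho\chi\rangle\right). \tag{8}
$$
Since $\zeta$ lies in the range of $M$, completing the square yields
$$
2\,{\rm Re}\langle b,\zeta\rangle-\lambda\Big(\frac1{m+1}-3\varepsilon\Big)\|\zeta\|^2\le\frac{1+C\varepsilon}{\lambda}\langle b,Mb\rangle . \tag{9}
$$

The next lemma removes the fluctuations. Physically, a carrier in the range of $P$ is spread over too many sites to be appreciably entangled with a typical one.

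**Lemma 2.** *The quantities $\langle\chi,F\chi\rangle$, $\langle F\chi,b\rangle$, $\langle b,\varrho\chi\rangle$ and $\langle b,Mb\rangle-\langle\chi,W\chi\rangle$ are negligible, where*
$$
W_i=\langle F_i(1-\bar\varrho_i)F_i\rangle .
$$

Equations (7)–(9) leave a spare term $-\varepsilon\lambda\|\zeta\|^2$. As $\|\varphi\|^2\le C\|\chi\|^2+2\|\zeta\|^2$, all negligible terms can be absorbed at the cost $\varepsilon\|\chi\|^2/\lambda+o(p_0)$.

For any fixed $R$ and large $\lambda$, we may weaken the penalty $(1-2\varepsilon)\lambda\varrho$ to $2R\varrho/\lambda$. The Gram matrix of $\chi$ is at most $1$, so
$$
p\le J(m-C_1)+\tau\Big(A-\lambda+\frac{W-2R\varrho+C\varepsilon}{\lambda}\Big)_++C\varepsilon p_0+o(p_0).
$$
The remaining one-body problem is controlled by a sharp semiclassical bound.

**Lemma 3.** *Uniformly over site-diagonal Hermitian matrices $V,V'$ with a fixed norm bound,*
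$$
\tau(A-\lambda+V/\lambda)_+\le p_0\left[\tau e^V+o(1)\right].
$$
*The left side changes by $o(p_0)$ when $V'-\bar V'$ is added to $V$.*

We use the second statement with $V'=R\varrho$, then the first, and finally let $\varepsilon\to0$. Lemma 1 factorizes $C_1$. With $\omega_i=m-{\rm Tr}\,\varrho_i\bar\varrho_i$, the result is
$$
p\le{\rm avg}_i\left[J\omega_i+p_0\,{\rm Tr}\,e^{W_i-R(\varrho_i+\bar\varrho_i)}\right]+o(p_0). \tag{10}
$$

## IV. Color order on the hypercubic lattice

The bracket in Eq. (10) is a continuous function of the on-site density matrix and of $\bar\varrho_i$. These variables range over a compact set. Pass to a subsequence on which their distribution and $J/p_0$ converge. In the limit each site has exactly $m$ particles, and ${\rm Tr}\,\varrho={\rm Tr}\,\bar\varrho=m$.

As $R\to\infty$, the trace decreases to that of the exponential of $W$ compressed to the common kernel of $\varrho$ and $\bar\varrho$. Let $k$ be the dimension of this kernel. A unit vector $x$ in it describes an empty mode $c^\dagger(x)$, and $(Fx)_\alpha=-c^\dagger(x)c_\alpha$. Consequently
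$$
x^\dagger Wx={\rm Tr}\,\varrho(1-\bar\varrho)=\omega .
$$
By monotone convergence, the bracket may be replaced by
$$
J\omega+k\,e^{\omega}p_0 . \tag{11}
$$

On the orthogonal complement of the kernel, whose dimension is $N-k\ge m$,
$$
{\rm Tr}\,\varrho\bar\varrho=m-\omega\ge0,\qquad {\rm Tr}(1-\varrho)(1-\bar\varrho)=N-m-k-\omega\ge0 . \tag{12}
$$
Thus $\omega\le v_k$, which completes the proof of Eq. (3).

Among $k\ge1$, the maximum in Eq. (3) is attained only at $k=g$, with $v_g=v$, where
$$
g=\max(1,N-2m),\qquad v=\min(m,N-m-1). \tag{13}
$$
Indeed, $v_k$ is constant for $1\le k\le g$. Each further step lowers $v_k$ by one and multiplies $k$ by at most $2<e$. The insulator $k=0$ competes only if $2m\ge N$, when $v_0=v+1$.

Suppose that $k=g$ is the unique maximizer in the limit. Since the two bounds match, the limiting distribution is concentrated on $k=g$ and $\omega=v$. Hence $C_1\to m-v$.

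If $v=m$, both traces in Eq. (12) vanish, so $\varrho$ and $\bar\varrho$ are complementary projectors on a space of dimension $2m$. If $v=0$, they are the same projector of rank $m$. In either case
$$
\frac1z\sum_{j\sim i}{\rm Tr}(\varrho_j-\bar\varrho_i)^2\le{\rm Tr}\,\bar\varrho_i-{\rm Tr}\,\bar\varrho_i^2\to0
$$
on average. Two random neighbors of a random site thus have the same color matrix. Along a random walk of fixed length, $\varrho$ therefore repeats every two steps. Such a walk uses distinct axes with probability tending to one. Lemma 1 then gives $C_r\to m$ for even $r$ and $C_r\to m-v$ for odd $r$.

## V. Results

Let $e(\delta)$ be the ground-state energy per site of Eq. (1) at density $m+\delta$. Let $e_0(\delta)$ be the energy of free spinless fermions at density $\delta$. Define
$$
\ell=\sqrt{2\ln(1/\delta)},\qquad y=J\ell/\delta .
$$

**Theorem.** *Fix $N\ge2$ and $1\le m\le N-1$, with $g,v$ as in Eq. (13). After $L\to\infty$ and $d\to\infty$, let $\delta\to0$ with $y$ tending to a finite limit. This includes $U=\infty$. Then*
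$$
e(\delta)=e_0(\delta)-vJ-\frac\delta\ell\left[v+\ln g+\kappa+o(1)\right], \tag{14}
$$
*where $\kappa=y-1-\ln y$ if $2m\ge N$ and $y>1$, and $\kappa=0$ otherwise.*

*If $2m<N$ or $\lim y<1$, every sequence of ground states has $C_1\to m-v$. If in addition $v=m$ or $v=0$, then for every fixed $r\ge1$*
$$
C_r\to\begin{cases}m,&r\ \text{even},\\ m-v,&r\ \text{odd}.\end{cases} \tag{15}
$$

*Proof.* The thermodynamic energy is convex, so $e(\delta)=-\min_\lambda[p(\lambda)+\lambda\delta]$. Define $\lambda_\delta$ by $\delta_0(\lambda_\delta)=\delta$. Then $\lambda_\delta/\ell\to1$. For $\lambda=\lambda_\delta+x/\lambda_\delta$ with bounded $x$, Eq. (3) gives
$$
\frac\ell\delta\left[p+(\lambda-\lambda_\delta)\delta\right]=x+\max\left(vy+ge^{v-x},\,v_0y\right)+o(1).
$$
The limiting function has a unique minimum, so by convexity the minima and minimizers converge. The minimizer is $x=v+\ln g$, except for $2m\ge N$ and $y>1$, where it is $x=v-\ln y$. The minimum is $vy+v+\ln g+\kappa+1$. The same calculation for free fermions gives $1$, which proves Eq. (14).

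Ground states at density $m+\delta$ minimize $K$ per site at the minimizing $\lambda$. Under the stated conditions $k=g$ is the unique maximizer there, so Sec. IV applies. ∎

### A. Color antiferromagnetic metal (AFMM)

For $2m<N$, the sublattices are occupied by two orthogonal sets of $m$ colors, leaving $N-2m$ colors for the carriers. For SU(3) above one particle per site,
$$
e(\delta)=e_0(\delta)-\frac1U-\frac\delta\ell[1+o(1)],\qquad C_1,C_2,C_3,\ldots\to0,1,0,\ldots
$$
Three-sublattice order would give $C_2=1/2$ and is excluded. This proves the selection of two sublattices by particle doping that was anticipated in Ref. [2].

That work attributed the preference over ferromagnetism to superexchange. Equation (14) shows that the exchange scale is in fact $J+\delta/\ell$, which survives at $U=\infty$.

The trial state explains the second term. When a carrier visits a site, a resident particle can move to a neighbor lacking its color at no cost in $U$. This interrupts the coherent motion of the carrier, whose kinetic energy is about $-\ell$. The second-order gain is $1/\ell$ for each such color. Releasing one more color to the Fermi sea would gain at most $(\ln2)/\ell$ per carrier. Unlike the kinetic antiferromagnetism of Haerter and Shastry [10], this mechanism needs no frustrated hopping.

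### B. Color-selective metal (CSM)

For $N/2\le m<N-1$ and $y<1$, one color is reserved for the carriers. The other $N-1$ colors have the smallest nearest-neighbor overlap that Eq. (12) permits, $C_1\to2m-N+1$. Several patterns achieve this value, and our bounds do not select among them.

### C. Ferromagnet (FM1)

For $m=N-1$ and $y<1$, all the $C_r$ tend to their fully polarized value. By particle-hole symmetry, holes in the insulator with one particle per site give $C_r\to1$.

The homogeneous states proposed in Ref. [5] distribute $m$ particles equally over $N-1$ colors, so they have $C_1\to m^2/(N-1)$. This equals $m-v$ only for $m=N-1$. Thus only the two Nagaoka states among those $2(N-1)$ candidates describe ground states as $\delta\to0$. This does not contradict the finite-temperature data of Ref. [5].

### D. Phase diagram

For $2m\ge N$, the branches $k=0$ and $k=1$ of Eq. (3) cross at $e^vp_0=J$. By convexity, within a window of width $o(1/\lambda)$ the doping rises from $o(\delta_c)$ to $\delta_c[1+o(1)]$, where
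$$
\delta_c=\frac{t^*}{U}\sqrt{2\ln(U/t^*)} . \tag{16}
$$
This boundary is independent of $N$ and $m$. The term $\kappa$ in Eq. (14) is the gain from the Maxwell construction between the insulator and the metal. Such phase separation was proposed for SU(2) by Visscher and by Emery, Kivelson, and Lin [11]. For $2m<N$ there is no jump on this scale.

For three and four colors, up to particle-hole symmetry, the phases are:

| $N$ | Density | Metal | $(v,g)$ | Phase separation below $\delta_c$ |
|---|---|---|---|---|
| 3 | $1-\delta$ | FM1 | $(0,1)$ | yes |
| 3 | $1+\delta$ | AFMM | $(1,1)$ | no |
| 4 | $1-\delta$ | FM1 | $(0,1)$ | yes |
| 4 | $1+\delta$ | AFMM | $(1,2)$ | no |
| 4 | $2-\delta$ | CSM | $(1,1)$ | yes |

## VI. Conclusions

We obtained the asymptotically exact strong-coupling energy near all Mott plateaus of the SU($N$) Hubbard model in infinite dimensions. Doping toward half filling produces a two-sublattice antiferromagnetic metal. Doping away from half filling produces phase separation. For SU(3), the variational sequence of ferromagnet, phase separation, insulator and AFMM [2] survives comparison with all states.

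In a cold atom experiment $C_r$ can be obtained from color-resolved images. Since $C_r$ is SU($N$) invariant, it does not depend on the orientation of magnetic domains.

The phase diagram is incomplete in several respects:

1. The proof uses the Gaussian band tail, so it does not cover the Bethe lattice or a fixed low dimension.
2. The small parameter is logarithmic in $\delta$, and we have no explicit rate of convergence.
3. Correlations are controlled at each fixed distance, and the density jump in the scaling limit. We do not prove exact saturation or a strict discontinuity at fixed $\delta$ and $U$.
4. Weak coupling, half filling for odd $N$, and the order at $\delta\ll\delta_c$ are not resolved.

It would be interesting to compute the next order in $1/\ell$, which may select the pattern of the color-selective metal.

## Appendix A: Decoupling of the color fluctuations

### 1. Proof of Lemma 1

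Let $\sigma_i$ be the outcomes of measuring all sites in the original state, and let $\mathcal S$ be a random set of density $s$. In terms of Shannon entropy and mutual information, put
$$
I_{ij}=\mathbb E\,I(\sigma_i;\sigma_j|\sigma_{\mathcal S\setminus\{i,j\}}).
$$
Differentiating the law of $\mathcal S$ gives
$$
\sum_{j\ne i}I_{ij}=-\frac{\partial}{\partial s}\,\mathbb E\,H(\sigma_i|\sigma_{\mathcal S\setminus\{i\}}).
$$
The entropy is bounded. Hence some $s\in[1/\ln d,2/\ln d]$ satisfies ${\rm avg}_i\sum_jI_{ij}\le C\ln d$.

Sites in $\mathcal S$ are left in pure states and are independent of the rest. For the other sites of $T$, apply the chain rule to the relative entropy between the joint law and the product law. It becomes a sum of terms $I(\sigma_i;\sigma_j|\sigma_{\mathcal S\cup T'})$ with $T'\subset T\setminus\{i,j\}$. The event $T'\subset\mathcal S$ has probability at least $s^{|T|}$, so each term has mean at most $s^{-|T|}I_{ij}$.

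A nonzero displacement of bounded length has at least $d$ images under permutations of the axes. A given pair therefore belongs to $T$ with probability at most $C/(dL^d)$. The mean relative entropy is $O((\ln d)^C/d)$, and Pinsker's inequality finishes the proof. ∎

### 2. Products over distinct sites

Let $X_0,\ldots,X_r$, with $1\le r\le3$, be one-body matrices of norm at most $\lambda^C$. Each is a product of a fixed number of bounded piecewise continuous functions of $A$ and bounded site-diagonal matrices. Assume that all rows and columns of $X_0$ and $X_r$ have norm at most $\eta=e^{-c\lambda^2}$.

In this subsection $F_i$ may be any bounded, centered matrix of number-conserving operators at $i$, acting on the site-$i$ component. We claim that
$$
\Big\langle\varphi,\sum_{i_1,\ldots,i_r\ {\rm distinct}}X_0F_{i_1}X_1\cdots F_{i_r}X_r\,\varphi\Big\rangle\quad\text{is negligible.} \tag{A1}
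$$

*Random partition.* Assign the sites independently and uniformly to classes $S_0,\ldots,S_r$. The sum in Eq. (A1) is exactly the mean of the product in which the $a$th factor $F$ is replaced by $(r+1)1_{S_a}F$.

Also replace $\varphi$ by $\tilde\varphi=(r+1)1_{S_0}\varphi$. Independence gives $\mathbb E\|X_r(\tilde\varphi-\varphi)\|^2\le C\eta^2\|\varphi\|^2$, and likewise for $X_0^\dagger$. The error is negligible.

*Measurement.* Measure all sites outside $S_0$. Expanding $F_i$ in the measurement elements replaces it by a bounded, centered matrix function $\hat F_i$ of the outcome. The expression becomes a constant times $\mathbb E\,\tau(\gamma Z)$, where
$$
Z=X_0\hat F1_{S_1}X_1\cdots\hat F1_{S_r}X_r .
$$
Here $\gamma$ is the conditional Gram matrix of the $f_{i\alpha}$ on $S_0$. It obeys $0\le\gamma\le1$ and $\mathbb E\,\tau\gamma\le\|\varphi\|^2$.

For even $q$, write $\|Z\|_q^q=\mathbb E\,\tau|Z|^q$. The inequalities of Hölder and Young give
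$$
|\mathbb E\,\tau(\gamma Z)|\le\|Z\|_q\,\delta_0^{-1/q}\left(\|\varphi\|^2+\delta_0\right).
$$
For a large fixed $q$ we have $\delta_0^{-1/q}\le\eta^{-1/2}$. It remains to prove $\|Z\|_q\le C_q\lambda^C\eta$.

*Independent outcomes.* Approximate the functions of $A$ by polynomials in a high $L^n$ norm of the Gaussian measure. By Hölder's inequality this changes $\|Z\|_q^q$ arbitrarily little as $d\to\infty$, whatever the law of the outcomes.

For polynomials, the trace is a sum over closed walks of bounded length. Their total weight is bounded in $d$, because the moments of $A$ are. Lemma 1, applied to the sites of a random closed walk, lets us replace the outcome law by the product of its marginals.

*Moment bound.* We use the noncommutative Khintchine inequality in the manner of Rudelson [12]. After symmetrization it states that independent centered random matrices obey
$$
\Big\|\sum Y_i\Big\|_q\le C_q\max\Big\{\Big\|\Big(\sum Y_iY_i^\dagger\Big)^{1/2}\Big\|_q,\ \Big\|\Big(\sum Y_i^\dagger Y_i\Big)^{1/2}\Big\|_q\Big\}.
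$$
For Hilbert-space vectors, the corresponding bound is $\|\sum y_i\|_{L^q}^2\le C_q\sum\|y_i\|_{L^q}^2$.

Put $Z_r=X_r$ and $Z_a=X_a\hat F1_{S_{a+1}}Z_{a+1}$. Conditionally on $Z_{a+1}$, each row of $Z_a$ is a sum of independent centered vectors. Descending induction bounds the $L^q$ norm of every row of $Z_1$ by $C_q\lambda^C\eta$.

Now condition on $Z_1$ and take $Y_i=X_0\hat F_iZ_1$ for $i\in S_1$. Then
$$
\sum Y_i^\dagger Y_i\le C\eta^2Z_1^\dagger Z_1,\qquad \sum Y_iY_i^\dagger\le CX_0\Lambda X_0^\dagger ,
$$
where the diagonal matrix $\Lambda$ contains the summed squared norms of the rows of $Z_1$ at each site. Both terms give the required bound, proving Eq. (A1).

### 3. Proof of Lemma 2

The rows of $P$ and of $A-A'$ have norm at most $e^{-c\lambda^2}$, by the Gaussian tail. Bipartiteness gives $A'_{ii}=0$. Thus Eq. (A1) applies directly to $\langle\chi,F\chi\rangle$ and $\langle F\chi,b\rangle$.

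For $\langle b,\varrho\chi\rangle$ we take $X_1=A'\varrho P$. Its columns are small because those of $P$ are. For its rows we may replace $A'$ by $A$. Their squared norms are then bounded by the norm of $P$ compressed to the $2d$ neighbors of a site.

Under the cubic group, these neighbors span inequivalent irreducible representations of dimensions $1$, $d-1$ and $d$. The eigenvalue on the first is $\tau(A^2P)$, computed for one color. Taking the trace bounds the others by $2d\,\tau P/(d-1)$. All are exponentially small, so Eq. (A1) applies.

Finally, write $\langle b,Mb\rangle=\langle\chi,FA'(1-\varrho+F)A'F\chi\rangle$.

In the part containing $1-\varrho$, terms with the two factors $F$ on distinct sites are negligible. The diagonal block of $A'(1-\varrho)A'$ is $1-\bar\varrho_i$, up to an exponentially small error. Equation (A1) with $r=1$ replaces $F_i(1-\bar\varrho_i)F_i$ by its mean $W_i$.

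In the part with three factors $F$, only the outer sites can coincide. Up to negligible terms it equals ${\rm avg}_i\langle\chi_i,F_i\bar F_iF_i\chi_i\rangle$. The entries of $\bar F_i$ commute with those of $F_i$. Their commutators with the bounded operators $\sum_lP_{il}f_{l\alpha}$ are $O(z^{-1/2})$. We may thus let them act directly on $\Omega$. By Lemma 1, their mean square vanishes as $d\to\infty$. ∎

## Appendix B: Semiclassical bound

We prove Lemma 3. The sum rule and monotonicity argument in steps 2 and 3 adapt the method of Harrell and Stubbe [13] for squared eigenvalues. Steps 1 and 4 let us pass to the first power.

Let $\|V\|\le R$ and $h=A+V/\lambda$. We extend $V$ periodically to $\mathbb Z^d$, which does not affect traces as $L\to\infty$. We also pass to a subsequence in $d$ on which the spectral measure of $h$ converges. Define
$$
G_n(u)=\tau(h-u)_+^n,\qquad \Pi_b=1[h>\lambda-b/\lambda],\qquad P_b=1[A>\lambda-b/\lambda].
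$$
For fixed $b'>b\ge0$,
$$
G_n(\lambda)\le\frac{C\delta_0}{\lambda^n},\qquad\tau\Pi_b\le C_b\delta_0,\qquad\|(1-P_{b'})\Pi_b\|\le\frac R{b'-b}. \tag{B1}
$$
The first two bounds follow from $h\le A+R/\lambda$. The third is the Davis–Kahan bound [14]: the overlap of spectral projectors on separated half-lines is at most the norm of the perturbation divided by the separation.

**1. Scattering within the band tail.** The dispersion is $A(k)=\sqrt{2/d}\sum_\mu\cos k_\mu$. Put $x_q=d^{-1}\sum_\mu\cos q_\mu$. For uniformly distributed $k$,
$$
\mathbb E\,e^{t[A(k)+A(k+q)]}\le e^{t^2(1+x_q)}.
$$
Both $k$ and $k+q$ therefore lie in the support of $P_b$ with probability at most $\exp[-(\lambda-b/\lambda)^2/(1+x_q)]$. We use this bound if $x_q\le1-1/\lambda$, and the bound $C_b\delta_0$ otherwise. Uniformly in $q$,
$$
(1-x_q)\,\mathbb E\,P_b(k)P_b(k+q)\le C_b\delta_0/\lambda . \tag{B2}
$$

Let $A_\mu=\partial A/\partial k_\mu$ and $X_\mu=[V,A_\mu]=\lambda[h,A_\mu]$. We have $\sum_\mu|A_\mu(k+q)-A_\mu(k)|^2\le4(1-x_q)$. The Fourier components of $V'-\bar V'$ also contain a factor $1-x_q$. Parseval's identity and Eq. (B2) give
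$$
\sum_\mu\|P_bX_\mu P_b\|_2^2+\|P_b(V'-\bar V')P_b\|_2^2=o(\delta_0). \tag{B3}
$$
Since $\sum_\mu A_\mu^2\le2$, we have $\sum_\mu X_\mu^\dagger X_\mu\le C$. Inserting $P_{b'}$, using Eq. (B1), and letting $b'\to\infty$ last shows that Eq. (B3) also holds with $\Pi_b$ in place of $P_b$.

In particular $\tau[\Pi_0(V'-\bar V')]=o(\delta_0)$. Using the optimal projector of each potential as a trial projector for the other proves the second statement of the lemma.

**2. Sum rule.** We have $A=-\sum_\mu\partial^2A/\partial k_\mu^2$. These derivatives are commutators with the position operators, which commute with $V$. Integration by parts in the trace gives
$$
\tau[A\,\phi(h)]=\iint\frac{\phi(a)-\phi(a')}{a-a'}\,d\mathfrak m,\qquad d\mathfrak m=\sum_\mu\tau[A_\mu E(da)A_\mu E(da')],
$$
where $E$ is the spectral resolution of $h$. This holds first for polynomials and then for $C^1$ functions.

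The measure $\mathfrak m$ is positive and symmetric. Its marginals tend to the spectral measure of $h$, because $\|\sum_\mu A_\mu^2-1\|_2\to0$. Choosing $\phi(a)=(a-u)_+^2$ and writing $A=h-V/\lambda$, we obtain
$$
G_3(u)+[u+r(u)]\,G_2(u)=2G_1(u)-\Delta(u),\qquad |r(u)|\le R/\lambda, \tag{B4}
$$
$$
\Delta(u)=2\iint_{a>u>a'}\frac{(a-u)(u-a')}{a-a'}\,d\mathfrak m\ge0 .
$$

**3. Bound on $G_2$.** Since $G_2'=-2G_1$, Eq. (B4) implies $-G_2'\ge(u-R/\lambda)G_2$. Thus, for $u\le\lambda$,
$$
G_2(u)\ge G_2(\lambda)\,e^{(\lambda^2-u^2)/2-R(\lambda-u)/\lambda}.
$$
Take $\beta=\lambda-\sqrt\lambda$. Then
$$
\tau e^{\beta h}=\frac{\beta^3}2\int G_2(u)e^{\beta u}du\ge\frac{\lambda^3G_2(\lambda)}{2D(\lambda)}\,e^{\beta^2/2}[1-o(1)].
$$
The Golden–Thompson inequality bounds the left side by $\tau(e^{\beta A}e^{\beta V/\lambda})=e^{\beta^2/2}\tau e^{\beta V/\lambda}$. Therefore
$$
\tfrac12\lambda G_2(\lambda)\le p_0[\tau e^V+o(1)]. \tag{B5}
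$$

**4. Bound on $\Delta(\lambda)$.** Split the integral at $a'=\lambda-b/\lambda$.

The lower region has measure at most $b^{-2}\sum_\mu\|X_\mu\Pi_0\|_2^2\le C\delta_0/b^2$, and the integrand is at most $a-\lambda$. By Cauchy–Schwarz and Eq. (B1), it contributes at most $Cp_0/b$.

In the upper region the integrand is at most $a-a'$. Its contribution is at most
$$
\frac C\lambda\,(\tau\Pi_0)^{1/2}\Big(\sum_\mu\|\Pi_bX_\mu\Pi_b\|_2^2\Big)^{1/2}=o(p_0).
$$
Since $b$ is arbitrary, $\Delta(\lambda)=o(p_0)$. Equations (B1) and (B4) now give $G_1(\lambda)=\lambda G_2(\lambda)/2+o(p_0)$, and Eq. (B5) completes the proof. ∎
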